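\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbf{P}}
\def\E{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\la{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title[The quadratic Darcy law]{On the quadratic Darcy law\\for yield stress fluids in planar random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roux and Herrmann predicted in 1987 that the flow through a planar network of pipes with random yield thresholds grows as the square of the excess of the pressure gradient over its critical value. We prove that the exponent is two for a family of undirected networks, which includes the square lattice triangulated by random diagonals, with thresholds equal to the lengths of the pipes. More generally, if each pipe has flow exponent $\alpha>0$, then the network has exponent $1+\alpha$. This holds for an explicit cone of directions of the gradient, outside which the exponent is $\alpha$, and the critical gradient is also explicit. The main step is to show that the paths of nearly minimal total threshold run mostly through a sparse set. We do this by perturbing, on several scales at once, the product stationary measure of an associated zero-temperature polymer.
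\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{RH}, Roux and Herrmann studied a planar network in which each edge conducts only when the potential difference across it exceeds a random threshold, and conducts linearly thereafter. Their simulations indicated that the network as a whole is not linear above its own threshold $P_c$. Rather, the current $Q$ produced by a gradient $P$ appeared to satisfy
\begin{equation}\label{law}
Q\approx(P-P_c)^2.
\end{equation}
The same equations describe a Bingham fluid in a network of pores, and there \eqref{law} takes the place of Darcy's law. Further numerical support, together with a link to directed polymers, can be found in \cite{LDRT,TB}, and a version of the problem on a tree is analysed in \cite{Tree}. As far as we know, the exponent in \eqref{law} has not been proved for any planar network. The purpose of this article is to prove it for a family of undirected ones.

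Let us describe the networks in question. Every nearest-neighbour edge of $\Z^2$ has threshold $1$, and the disorder is carried by the diagonals of the unit squares. The assumptions, which are given in Section \ref{sec2}, cover the following examples:
\begin{itemize}
\item each square is cut by one of its two diagonals, chosen by a fair coin, and the threshold of every edge is its Euclidean length;
\item the same random triangulation is used, but all the thresholds are equal to $1$;
\item the graph is the triangular lattice, and the edges in one of its three directions have i.i.d.\ thresholds taking both the values $1$ and $2$.
\end{itemize}
Fluid may cross an edge in either direction. The flux through an edge with threshold $\tau$ and pressure drop $\Delta\geq0$ is $(\Delta-\tau)_+^\alpha$, where $\alpha=1$ is the case of \cite{RH}, and other values of $\alpha>0$ model power-law fluids with a yield stress. Our main result, Theorem \ref{main}, is that in the infinite-volume limit
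\begin{equation}\label{result}
Q=(P-P_c)^{1+\alpha+o(1)}\qquad\text{as }P\downarrow P_c,
\end{equation}
whenever the gradient lies in a certain cone about the diagonal. In the first example, the cone consists of the directions at an angle of more than $\pi/8$ from both axes, and $P_c=5\sqrt2-6$ on the diagonal itself. In the other two, it is the whole open quadrant. Outside the cone, all the lattice lines parallel to one axis yield together, and $Q$ is of order $(P-P_c)^\alpha$.

The following heuristic explains the exponent. Write $P=(1+\eps)P_c$. Fluid moves along channels whose threshold per unit length is within about $\eps$ of the minimum. In two dimensions, confining a path to width $w$ should raise its cost per unit length by an amount of order $1/w$, as in the theory of lines in a random potential \cite{KN}. There should thus be about $\eps$ channels per unit width, each with a flux of order $\eps^\alpha$. It is not hard to turn this into a lower bound on $Q$. An upper bound requires more, because channels need not be disjoint. One must exclude the possibility that the fluid spreads over very many overlapping paths, all of which are nearly optimal.

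Our route to the upper bound starts from the observation that least-threshold paths in the above networks are governed by a zero-temperature polymer, namely the discrete Hammersley process of \cite{Sep}. (A reduction of an undirected distance to a solvable directed one was used for a different graph in \cite{BEG}.) The local map that defines this process preserves independence for suitable Bernoulli laws, and so gives stationary solutions with independent increments along each row \cite{BEGG}. Suppose that a vertex lies on paths that are nearly optimal at each of several scales. By slightly biasing the increments on its row, we can force an exactly optimal path to pass nearby at every one of these scales, and the likelihood ratio has bounded moments. Exactly optimal paths coalesce, and so they can be counted. We deduce in Proposition \ref{sparse} that such vertices have density at most $\eps^{1-o(1)}$. This allows us to construct a pressure field that exceeds the thresholds only next to them, and only by $O(\eps)$.

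Several of the ingredients are known. Cube-root fluctuations of the stationary process were established in \cite{CG}. We derive the tail bounds that we need by the exponential moment method of \cite{EJS,Rains}, and our count of disjoint geodesics adapts an argument of \cite{BHS}. The closest precedent that we know of for Proposition \ref{sparse} is \cite{GH}, where near ground states of Brownian last passage percolation are studied by other methods. We also stress two limitations. We identify the exponent in \eqref{result}, but do not obtain bounds up to constant factors. Moreover, the proof depends on the explicit stationary measures, and so does not cover the square lattice with general i.i.d.\ thresholds.

The article is arranged as follows. Section \ref{sec2} introduces the networks and the associated polymer. Section \ref{sec3} concerns the stationary solutions and their fluctuations, and Section \ref{sec4} contains the sparsity estimate. These results are applied to the flow in Section \ref{sec5}. Some questions are collected in Section \ref{sec6}, and the standard tools that we use are stated in Appendix \ref{app}.

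\section{Network models}\label{sec2}

\subsection{Flows and energies}

Let $e_1,e_2$ be the coordinate vectors, and $e_3:=e_1+e_2$. The nearest-neighbour edges of $\Z^2$ have threshold $1$. For $z\in\Z^2$, the \emph{rising} diagonal $\{z-e_3,z\}$ has threshold $\tau_z^+$, and the \emph{falling} diagonal $\{z-e_1,z-e_2\}$ has threshold $\tau_z^-$. An infinite threshold means that the edge is absent. We suppose that the pairs $(\tau^+_z,\tau^-_z)_{z\in\Z^2}$ are i.i.d., and that, for some $a\in[1,2)$,
\begin{equation}\label{assump}
\tau^+_z\in\{a\}\cup[2,\infty],\qquad \tau_z^-\in[1,\infty],\qquad p:=\PP(\tau_z^+=a)\in(0,1).
\end{equation}
We write $s:=2-a\in(0,1]$ for the saving made by using a diagonal of threshold $a$ in place of two sides.

Fix $\alpha>0$ and a unit vector $g=(g_1,g_2)$ with non-negative coordinates. Exchanging the coordinates does not alter the model, and so we take $g_1\geq g_2$. If $-\phi$ is the pressure, then the flux from $x$ to $y$ along an edge of threshold $\tau_{xy}$ is
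\[q_{xy}:=\mathrm{sgn}\left(\phi(y)-\phi(x)\right)\left(|\phi(y)-\phi(x)|-\tau_{xy}\right)_+^\alpha.\]
On a lattice rectangle $\Lambda$, we impose $\phi(z)=Pg\cdot z$ at boundary vertices, and $\sum_yq_{xy}=0$ at each interior vertex $x$. The solutions are precisely the minimisers in the convex problem
\[\cE(\Lambda,P):=\min_\phi\frac{1}{1+\alpha}\sum_{\{x,y\}}\left(|\phi(y)-\phi(x)|-\tau_{xy}\right)_+^{1+\alpha},\]
where the sum is over the edges within $\Lambda$, and $\phi$ has the given boundary values. For any solution on $\Lambda_n:=\{0,\dots,n\}^2$, the mean flow rate in the direction $g$ is
\[Q_n(P):=\frac1{n^2}\sum_{\{x,y\}}q_{xy}\,g\cdot(y-x).\]
Convexity and conservation of flux give, for all $P'\in\R$,
\begin{equation}\label{subgrad}
\cE(\Lambda_n,P')\geq\cE(\Lambda_n,P)+(P'-P)n^2Q_n(P).
\end{equation}

By pasting minimisers together, we see that $\cE(\cdot,P)$ is subadditive when a rectangle is cut into smaller ones. It is also at most a constant multiple of the area. Hence the subadditive ergodic theorem shows that, for each $P$,
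\begin{equation}\label{Phi}
\Phi(P):=\lim_{n\to\infty}n^{-2}\E\,\cE(\Lambda_n,P)=\lim_{n\to\infty}n^{-2}\cE(\Lambda_n,P)\qquad\text{almost surely.}
\end{equation}
The function $\Phi$ is finite, non-negative and convex, with $\Phi(0)=0$. In view of \eqref{subgrad}, our task is to estimate $\Phi$.

\subsection{The associated zero-temperature polymer}

Set $\omega_z:=\mathbf{1}\{\tau_z^+=a\}$. A \emph{directed path} has steps $e_1$, $e_2$ and $e_3$, where a step $e_3$ ending at $z$ is allowed only if $\omega_z=1$. Its weight $W(\gamma)$ is its number of diagonal steps. The thresholds along a directed path $\gamma$ from $x$ to $y$ add up to
\begin{equation}\label{cost}
|y-x|_1-sW(\gamma).
\end{equation}
For $x\leq y$ coordinatewise, let $L(x,y)$ be the largest weight of a directed path from $x$ to $y$. The corresponding recursion is
\begin{equation}\label{rec}
B(z)=\max\left\{B(z-e_1),\,B(z-e_2),\,B(z-e_3)+\omega_z\right\}.
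\end{equation}
If $\xi$ and $\zeta$ are the increments of $B$ along the bottom and left sides of the unit square with upper right corner $z$, then those along the top and right sides are $R(\omega_z,\xi,\zeta)$, where
\begin{equation}\label{R}
R(\omega,\xi,\zeta):=\left(\max\{\omega,\xi,\zeta\}-\zeta,\ \max\{\omega,\xi,\zeta\}-\xi\right).
\end{equation}
We only consider solutions of \eqref{rec} whose increments lie in $\{0,1\}$, a property preserved by $R$. Every solution satisfies $B(y)-B(x)\geq L(x,y)$ for $x\leq y$.

Given such a solution, define the parent of $z$ to be $z-e_3$ if $\omega_z=1$, to be $z-e_2$ if $\omega_z=0$ and $B(z-e_2)=B(z)$, and to be $z-e_1$ otherwise. The \emph{geodesic from $y$} is obtained by passing repeatedly to the parent. If it visits $x$, then its portion between $x$ and $y$ has weight $B(y)-B(x)=L(x,y)$. Two geodesics cannot cross without sharing a vertex, and they coalesce once they do. Almost surely, every geodesic of a solution on $\Z^2$ reaches all lower rows, since every horizontal half-line contains a vertex with $\omega_z=1$.

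\section{Stationary solutions and their geodesics}\label{sec3}

\subsection{Stationary measures}

For $\theta\in\R$, let
\[u(\theta):=\frac{\sqrt p\,e^\theta}{1+\sqrt p\,e^\theta},\qquad v(\theta):=u(-\theta).\]
This parametrises the solutions in $(0,1)^2$ of the balance equation
\begin{equation}\label{db}
uv=p(1-u)(1-v).
\end{equation}

\begin{prop}[{cf.\ \cite{BEGG}}]\label{stat}
For each $\theta$, one can define, jointly with the thresholds, a solution $B^\theta$ of \eqref{rec} on $\Z^2$ with $B^\theta(0)=0$ and the following properties.\\
(a) The joint law of $\omega$ and the increments of $B^\theta$ is translation invariant.\\
(b) For each $o\in\Z^2$, the increments along $o+\Z_+e_1$, the increments along $o+\Z_+e_2$, and the variables $(\omega_z)_{z\geq o+e_3}$ are all independent. They are Bernoulli with parameters $u(\theta)$, $v(\theta)$ and $p$, respectively.
\end{prop}
\begin{proof}
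The map $R(\omega,\cdot,\cdot)$ fixes $(1,0)$ and $(0,1)$, sends $(1,1)$ to $(0,0)$, and sends $(0,0)$ to $(\omega,\omega)$. By \eqref{db}, $R$ therefore takes $\mathrm{Ber}(p)\times\mathrm{Ber}(u)\times\mathrm{Ber}(v)$ to $\mathrm{Ber}(u)\times\mathrm{Ber}(v)$. Solve \eqref{rec} in a quadrant, with data distributed as in (b). Updating one square at a time shows that (b) then holds at every vertex $o$ of that quadrant. The laws on different quadrants are thus consistent, and Kolmogorov's extension theorem applies. Finally, we sample $B^\theta$ from its conditional law given $\omega$.
\end{proof}

In particular, the increments along a row are i.i.d., and are independent of the variables $\omega_z$ strictly above it. Moreover, $\E B^\theta(z)=M_z(\theta)$, where
\[M_z(\theta):=z_1u(\theta)+z_2v(\theta).\]
Differentiation gives
\begin{equation}\label{Mprime}
M_z'(\theta)=u(\theta)(1-u(\theta))\left(z_1-\rho(\theta)z_2\right),\qquad \rho(\theta):=\left(\frac{1+\sqrt p\,e^\theta}{e^\theta+\sqrt p}\right)^2,
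\end{equation}
and $\rho'<0$ everywhere.

We will also use solutions with mismatched boundary data. Let $B^{\theta,\theta'}$ solve \eqref{rec} on $\Z_+^2$, with value $0$ at the origin, $\mathrm{Ber}(u(\theta))$ increments on the horizontal axis, and $\mathrm{Ber}(v(\theta'))$ increments on the vertical axis. The boundary increments are independent of each other and of $\omega$, and are coupled monotonically over all parameter values. Then $B^{\theta,\theta}$ has the law of $B^\theta$ on $\Z_+^2$. Following the geodesic from $z$ to the axes shows that $B^{\theta,\theta'}(z)=\max\{H^\theta,V^{\theta'}\}$, where
\begin{align*}
H^\theta&:=\max_{0\leq i\leq z_1}\left\{B^{\theta,\theta}(ie_1)+L(ie_1,z)\right\},\\
V^{\theta}&:=\max_{0\leq i\leq z_2}\left\{B^{\theta,\theta}(ie_2)+L(ie_2,z)\right\}.
\end{align*}
Here $H^\theta$ is non-decreasing in $\theta$, and $V^\theta$ is non-increasing. The next identity is the analogue for this model of those in \cite{EJS,Rains}.

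\begin{lem}\label{mgf}
For $z\in\Z_+^2$ and $\theta,\theta'\in\R$,
\[\E\exp\left((\theta'-\theta)B^{\theta,\theta'}(z)\right)=\exp\left(\int_\theta^{\theta'}M_z(\sigma)\,d\sigma\right).\]
\end{lem}
\begin{proof}
Split $B^{\theta,\theta'}(z)$ into the sum of the increments from $0$ to $z_1e_1$, and the sum of those from $z_1e_1$ to $z$. The exponential of the first part changes the horizontal parameter from $\theta$ to $\theta'$, with normalising factor $\exp(z_1\int_\theta^{\theta'}u)$. Under the new measure, the second part is a sum of $z_2$ independent $\mathrm{Ber}(v(\theta'))$ variables, by Proposition \ref{stat}. It therefore contributes $\exp(z_2\int_\theta^{\theta'}v)$.
\end{proof}

\subsection{Fluctuations}

In this subsection, $\theta$ ranges over an arbitrary fixed compact interval. The constants $c,C\in(0,\infty)$, which may change from line to line, are uniform over that interval. We call a quantity \emph{negligible} if it decays faster than every power of the large parameter under discussion.

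\begin{lem}\label{trans}
Let $0\leq j\leq k$ and $0<t\leq k$. The probability that the $B^\theta$-geodesic from $y$ visits a vertex $x$ with $x_2=y_2-j$ and $|y_1-x_1-\rho(\theta)j|\geq t$ is at most $2\exp(-ct^3/k^2)$.
\end{lem}
\begin{proof}
Suppose first that $x_1\geq y_1-\rho(\theta)j+t$. Move the origin to $o:=(\lceil y_1-\rho(\theta)j+t\rceil,y_2-j)$, and put $z:=y-o$. The geodesic meets the non-negative horizontal axis, and so $H^\theta\geq V^\theta$. For $\la>0$, this implies that $B^{\theta+\la,\theta+2\la}(z)$ and $B^{\theta+\la,\theta}(z)$ are both equal to $H^{\theta+\la}$. Hence, by Cauchy--Schwarz and Lemma \ref{mgf},
\begin{align*}
\PP(H^\theta\geq V^\theta)&\leq\E\exp\left(\tfrac\la2\left(B^{\theta+\la,\theta+2\la}(z)-B^{\theta+\la,\theta}(z)\right)\right)\\
&\leq\exp\left(\frac12\int_\theta^{\theta+\la}\left(M_z(\sigma+\la)-M_z(\sigma)\right)d\sigma\right).
\end{align*}
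We have $z_1-\rho(\theta)z_2\leq-t$ and $z_2\leq k$. If $\la$ is a small enough constant multiple of $t/k$, then \eqref{Mprime} gives $M_z'\leq-ct$ on $[\theta,\theta+2\la]$, and the bound follows.

If instead $x_1\leq y_1-\rho(\theta)j-t$, take $o:=(\lfloor y_1-\rho(\theta)j-t\rfloor,y_2-j)$. The geodesic now meets the non-negative vertical axis, so that $V^\theta\geq H^\theta$. Thus $B^{\theta-2\la,\theta-\la}(z)=B^{\theta,\theta-\la}(z)$. Since $M_z'\geq ct$ on $[\theta-2\la,\theta]$, the same calculation applies.
\end{proof}

\begin{lem}\label{fluct}
Let $z=(z_1,k)$, with $|z_1-\rho(\theta)k|\leq1$ and $k$ sufficiently large. With $\la:=k^{-1/3}$, define
\[Y_r:=\la\left(B^{\theta-r\la,\theta+r\la}(z)-M_z(\theta)\right),\qquad r\in[0,1].\]
(a) It holds that $e^{cr^3}\leq\E e^{2rY_r}\leq e^{Cr^3}$, and that $\E e^{3Y_0}\leq C$.\\
(b) For $t>0$, it holds that $\PP(Y_0\leq-t)\leq Ce^{-c\sqrt t}$.\\
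(c) It holds that $\PP(Y_0\leq-c)\geq c$.
\end{lem}
\begin{proof}
By \eqref{Mprime}, $|M_z'(\theta)|\leq1$, and $ck\leq M_z''\leq Ck$ on $[\theta-3\la,\theta+3\la]$. Part (a) thus follows from Lemma \ref{mgf}, where for the second claim we use that
\[B^{\theta,\theta}(z)\leq\max\left\{B^{\theta,\theta+3\la}(z),B^{\theta-3\la,\theta}(z)\right\}.\]

For (b), first suppose that $t$ exceeds a large constant, and that $t\leq k^{1/3}$. By Lemma \ref{mgf} and Markov's inequality,
\begin{equation}\label{strong}
\PP\left(B^{\theta+\la,\theta}(z)\leq M_z(\theta)-tk^{1/3}/2\right)\leq Ce^{-t/2}.
\end{equation}
Let $N$ be the number of the first $\lfloor tk^{2/3}\rfloor$ horizontal boundary increments that differ for the parameters $\theta$ and $\theta+\la$. This is binomial with mean at most $tk^{1/3}/4$, and so $\PP(N\geq tk^{1/3}/2)\leq e^{-ct}$. Consider the first vertex on the axes of the $B^{\theta+\la,\theta+\la}$-geodesic from $z$. If it lies on the vertical axis, then $H^{\theta+\la}\leq V^{\theta+\la}\leq V^\theta$. If it equals $ie_1$ with $i\leq tk^{2/3}$, then $H^{\theta+\la}\leq H^\theta+N$. In both cases,
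\[B^{\theta+\la,\theta}(z)\leq B^{\theta,\theta}(z)+N.\]
Since $|z_1-\rho(\theta+\la)k|\leq Ck^{2/3}$, Lemma \ref{trans} shows that the remaining case has probability at most $2e^{-ct^3}$. Together with \eqref{strong}, this gives $\PP(Y_0\leq-t)\leq Ce^{-ct}$. For $t>k^{1/3}$, use the bound at $t=k^{1/3}$ and the fact that $Y_0\geq-Ck^{2/3}$.

For (c), note that $Y_0\geq Y_{1/2}$. By (a) and Cauchy--Schwarz,
\[c\leq\E e^{Y_0}-1\leq\E\left((Y_0)_+e^{Y_0}\right)\leq\left(\E(Y_0)_+\right)^{1/2}\left(\E e^{3Y_0}\right)^{1/2}.\]
As $\E Y_0=0$, it follows that $\E(Y_0)_-\geq c$. Part (b) bounds the second moment of $(Y_0)_-$, and so the Paley--Zygmund inequality completes the proof.
\end{proof}

Given $b\in(0,1/10)$, say that $y$ is \emph{$(\theta,k)$-regular} if the $B^\theta$-geodesic from $y$, stopped at its first vertex $x$ in row $y_2-k$, has the following two properties:
\begin{itemize}
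\item it stays within horizontal distance $k^{2/3+b}$ of the line $y+\R(\rho(\theta),1)$;
\item its weight is at least $M_{y-x}(\theta)-k^{1/3+b}$.
\end{itemize}

\begin{cor}\label{regular}
The probability that $y$ is not $(\theta,k)$-regular is negligible as $k\to\infty$, uniformly in $y$ and $\theta$.
\end{cor}
\begin{proof}
For the first property, sum the bound of Lemma \ref{trans} over $j$. For the second, let $x':=y-(\lfloor\rho(\theta)k\rfloor,k)$, and write the weight as
\[\left(B^\theta(y)-B^\theta(x')\right)+\left(B^\theta(x')-B^\theta(x)\right).\]
Apply Lemma \ref{fluct}(b) to the first term. Apply Hoeffding's maximal inequality, over $k^{2/3+b}+1$ steps on each side of $x'$, to the second.
\end{proof}

\section{Sparsity of near-geodesics}\label{sec4}

Throughout this section we fix $\theta_0\in\R$, and write $B:=B^{\theta_0}$, $\rho_0:=\rho(\theta_0)$ and $M_z:=M_z(\theta_0)$.

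\subsection{Exact geodesics}

Let $\cR_k$ be the set of $i\in\Z$ such that $ie_1$ is the first vertex in row $0$ of the geodesic from some vertex of row $k$. We call $i$ the \emph{root} of that geodesic. To show that roots are rare, we first check that a path loses weight when both its endpoints are confined to short intervals.

\begin{lem}\label{thin}
There exist $\beta,\eta,c>0$ such that the following holds for all large $k$. Let $I:=\{0,\dots,\lfloor\eta k^{2/3}\rfloor\}\times\{0\}$, and let $z=(z_1,k)$ satisfy $z_1/k=\rho(\theta)$ for some $\theta\in[\theta_0-1,\theta_0+1]$. Then
\[X:=k^{-1/3}\max_{x\in I,\,y\in z+I}\left\{L(x,y)-M_{y-x}\right\}\]
satisfies $\E e^{\beta X}\leq e^{-c}$.
\end{lem}
\begin{proof}
Let $\la:=k^{-1/3}$. For $x\in I$ and $y\in z+I$, \eqref{Mprime} shows that the function $M_{y-x}(\cdot)$ attains its global minimum within $C\eta\la$ of $\theta$. Hence
\[M_{y-x}(\theta_0)\geq M_{y-x}(\theta)-C\eta^2k^{1/3}.\]
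For $r\in[0,1]$, put $B_r:=B^{\theta-r\la,\theta+r\la}$. From $L(x,y)\leq B_r(y)-B_r(x)$, we obtain $X\leq Y_r+Z_r$, where $Y_r$ is as in Lemma \ref{fluct}, and
\[Z_r:=C\eta^2+\la\max_{x\in I}\left\{u(\theta)x_1-B_r(x)\right\}+\la\max_{x\in I}\left\{B_r(z+x)-B_r(z)-u(\theta)x_1\right\}\geq0.\]
The increments in the first maximum are i.i.d.\ $\mathrm{Ber}(u(\theta-r\la))$. As for the second, the first coordinate of \eqref{R} is non-decreasing in $\xi$ and non-increasing in $\zeta$, and the reverse is true of its second coordinate. The horizontal increments of $B_r$ are therefore bounded by those of $B^{\theta+r\la,\theta+r\la}$, which in row $k$ are i.i.d.\ $\mathrm{Ber}(u(\theta+r\la))$. Hoeffding's maximal inequality now gives $\PP(Z_r>C\eta+2t)\leq2e^{-2t^2/\eta}$. In particular, $\E e^{Z_r}\to1$ as $\eta\to0$, uniformly in $r$, $\theta$ and $k$.

Taking $r=0$ and applying Lemma \ref{fluct}(c), we find $c_1>0$ such that $\PP(X\leq-c_1)\geq c_1$ for all small $\eta$. Next, let $U:=e^{r(X-Z_r)}$. We then have $\E(1-U)^2\geq cr^2$, whereas $\E U^2\leq1+Cr^3$ by Lemma \ref{fluct}(a). Consequently
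\[2\E U=1+\E U^2-\E(1-U)^2\leq2+Cr^3-cr^2,\]
with constants that do not depend on $\eta$. Fix $r>0$ for which the right-hand side is less than $2$. Since $\E e^{rX/2}\leq(\E U\,\E e^{rZ_r})^{1/2}$, the result follows with $\beta=r/2$ on taking $\eta$ small.
\end{proof}

The proof of the next result follows the scheme of \cite{BHS}, combining the ordering of geodesics with the van den Berg--Kesten inequality.

\begin{prop}\label{roots}
For each $\delta>0$, the probability that $\cR_k\cap[0,k^{2/3}]$ has more than $k^\delta$ elements is negligible as $k\to\infty$.
\end{prop}
\begin{proof}
Choose $b<\min\{\delta,1\}/10$. The sets $\cR_k$ decrease with $k$. On replacing $k$ by the largest multiple of $m:=\lfloor k^{2b}\rfloor$ that does not exceed it, it is thus enough to bound the probability that $\cR_k\cap[0,2k^{2/3}]$ has more than $k^{9b}$ elements, when $k=mk'$ and $m\sim k^{2b}$.

Let $h:=k^{2/3+b}$. By Corollary \ref{regular}, we may suppose that all the vertices $(y_1,k)$ with $|y_1-\rho_0k|\leq3h$ are $(\theta_0,k)$-regular. The root is non-decreasing in $y_1$, and the two extreme vertices have roots on either side of $[0,2k^{2/3}]$. Hence each root in this interval belongs to a geodesic from one of these regular vertices. Choose one such geodesic for each root, and stop it at row $0$. The resulting paths are vertex-disjoint, are ordered from left to right, and lie in the strip $|x_1-\rho_0x_2|\leq4h$.

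In each of the rows $0,k',\dots,mk'$, cover this strip by consecutive translates of the interval $I$ that Lemma \ref{thin} provides at scale $k'$. At most $Ck^bm^{2/3}\leq k^{3b}$ intervals are needed in each row. The \emph{itinerary} of a geodesic records the interval containing its first vertex in each of these rows. As the geodesics are ordered, their itineraries form a chain in the coordinatewise order, and so at most $2k^{5b}$ different ones occur. If there are more than $k^{9b}$ roots, then at least $k^{4b}/2$ disjoint geodesics share an itinerary.

Fix an itinerary. Let $\mathcal{A}$ be the event that some directed path, from a vertex $x$ of its lowest interval to a vertex $y$ of its highest, visits all of its intervals and has weight at least $M_{y-x}-k^{1/3+b}$. This is an increasing event that depends on finitely many of the $\omega_z$. Since $h/k'\to0$, Lemma \ref{thin} applies to each consecutive pair of intervals. The resulting variables $X_1,\dots,X_m$ are independent, because they involve disjoint sets of rows. Thus, for large $k$,
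\[\PP(\mathcal{A})\leq\PP\left(\sum_{j=1}^mX_j\geq-k^bm^{1/3}\right)\leq\exp\left(\beta k^bm^{1/3}-cm\right)\leq\frac12.\]
Vertex-disjoint paths use disjoint sets of diagonals. By the van den Berg--Kesten inequality, the probability that $\mathcal{A}$ occurs disjointly at least $k^{4b}/2$ times is at most $2^{-k^{4b}/2}$. There are at most $k^{3b(m+1)}$ itineraries, and so a union bound completes the proof.
\end{proof}

\subsection{Approximate geodesics}

For $x\leq y$, the \emph{deficit}
\[D(x,y):=B(y)-B(x)-L(x,y)\geq0\]
is the weight lost by forcing the geodesic from $y$ to pass through $x$. Fix an integer $J\geq5$. For small $\kappa>0$, introduce the widths and heights
\[w_j:=\kappa^{-1+j/J},\qquad k_j:=\lceil w_j^{3/2}\rceil,\qquad j=1,\dots,J-1.\]
Since $\kappa k_j/\sqrt{w_{j+1}}\leq2\kappa^{(2j-1)/(2J)}$, we have, for small $\kappa$,
\begin{equation}\label{scales}
\kappa k_j<\sqrt{w_{j+1}},\qquad j=1,\dots,J-2.
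\end{equation}
Let $\cT$ be the set of $x\in\Z^2$ such that, for every $j\in\{1,\dots,J-2\}$, there exists $y\geq x$ with $y_2=x_2+k_j$ and $D(x,y)\leq\kappa k_j$. The following is our main estimate.

\begin{prop}\label{sparse}
There exists $C<\infty$, depending on $J$, such that $\PP(0\in\cT)\leq C\kappa^{1-4/J}$ for all small $\kappa$.
\end{prop}
\begin{proof}
For $i\in\Z$, let $\mathcal{G}_i$ be the event that $\mathrm{dist}(i,\cR_{k_j})\leq w_{j+1}$ for all $j\in\{1,\dots,J-2\}$. We first estimate $\PP(\mathcal{G}_0)$, and then compare it with $\PP(0\in\cT)$.

By Proposition \ref{roots} and translation invariance, the following holds outside an event of negligible probability as $\kappa^{-1}\to\infty$: for each $j$, every subinterval of $[-3w_1,3w_1]$ of length at most $3w_j$ contains at most $\kappa^{-1/J^2}$ points of $\cR_{k_j}$. Let $S$ be the set of $i\in[0,w_1]$ for which $\mathcal{G}_i$ occurs. The part of $S$ in any interval of length $2w_j$ is then covered by $\kappa^{-1/J^2}$ intervals of length $2w_{j+1}$. Applying this for $j=1,\dots,J-2$ in turn, we obtain
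\[|S|\leq\kappa^{-1/J}(2w_{J-1}+1)\leq3\kappa^{-2/J}.\]
All the events $\mathcal{G}_i$ have the same probability, and so
\begin{equation}\label{G0}
\PP(\mathcal{G}_0)\leq w_1^{-1}\E|S|\leq C\kappa^{1-3/J}.
\end{equation}

Since geodesics reach row $0$, we almost surely have
\begin{equation}\label{var}
B(y)=\max_{i\leq y_1}\left\{B(ie_1)+L(ie_1,y)\right\}\qquad\text{whenever }y_2\geq0.
\end{equation}
Thus $B$ on the upper half-plane, and with it the sets $\cR_k$, are determined by $(\omega_z)_{z_2\geq1}$ and the increments $\xi_i:=B(ie_1)-B((i-1)e_1)$. By Proposition \ref{stat}, all of these variables are independent.

We now change the $\xi_i$ to independent Bernoulli variables $\tilde\xi_i$, coupled monotonically to them, while leaving $\omega$ as it is. If $w_{j+1}/2<|i|\leq w_{j+1}$ for some $j\in\{1,\dots,J-2\}$, then $\tilde\xi_i$ has parameter
\[u(\theta_0)-4\,\mathrm{sgn}(i)\,w_{j+1}^{-1/2}.\]
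Otherwise, $\tilde\xi_i=\xi_i$. Define $\tilde B$ from these increments by $\tilde B(0)=0$ and \eqref{var}, and let $\tilde{\mathcal{G}}_0$ be the corresponding event. The law of $\tilde\xi$ has a density $f$ with respect to that of $\xi$, and so the almost sure properties of $B$ on the upper half-plane also hold for $\tilde B$. Each of the at most $2w_{j+1}$ indices at scale $j$ contributes a factor $1+O(1/w_{j+1})$ to $\E f^J$. Hence $\E f^J\leq C$, and H\"older's inequality gives
\begin{equation}\label{holder}
\PP(\tilde{\mathcal{G}}_0)\leq C\,\PP(\mathcal{G}_0)^{1-1/J}.
\end{equation}

Increments have only been lowered to the right of the origin, and only raised to its left. On each side, the number changed at scale $j$ is binomial with mean $(2+o(1))\sqrt{w_{j+1}}$. Outside an event of negligible probability, it follows that
\begin{equation}\label{cusp}
\tilde B(ie_1)\leq B(ie_1)-\sqrt{w_{j+1}}\qquad\text{for all }|i|>w_{j+1}\text{ and }j\in\{1,\dots,J-2\}.
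\end{equation}
Suppose that \eqref{cusp} holds and that $0\in\cT$. Given $j$, choose $y\geq0$ in row $k_j$ with $D(0,y)\leq\kappa k_j$. If $i\leq y_1$ and $|i|>w_{j+1}$, then \eqref{scales} yields
\[\tilde B(ie_1)+L(ie_1,y)\leq B(y)-\sqrt{w_{j+1}}<L(0,y)\leq\tilde B(y).\]
The root of the $\tilde B$-geodesic from $y$ must therefore lie in $[-w_{j+1},w_{j+1}]$. As this is true for every $j$, the event $\tilde{\mathcal{G}}_0$ occurs. The result now follows from \eqref{G0} and \eqref{holder}, because $(1-3/J)(1-1/J)\geq1-4/J$.
\end{proof}

\section{The Darcy law near the threshold}\label{sec5}

As $\theta$ runs over $\R$, the ratio $(1-sv(\theta))/(1-su(\theta))$ increases strictly from its infimum $1-s=a-1$, and equals $1$ at $\theta=0$. Thus, if $g_2>(a-1)g_1$, then there is a unique pair $(\theta_0,P_c)$ such that
\begin{equation}\label{Pc}
P_c\,g=\left(1-su(\theta_0),\,1-sv(\theta_0)\right).
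\end{equation}
We suppose that this is the case in the next two subsections, and keep the notation of Section \ref{sec4}. Note that \eqref{Pc} can be written as
\begin{equation}\label{linear}
P_c\,g\cdot z=z_1+z_2-sM_z.
\end{equation}

\subsection{Upper bound on the energy}

\begin{prop}\label{upper}
For each $\delta>0$, it holds that $\Phi((1+\eps)P_c)\leq\eps^{2+\alpha-\delta}$ for all small $\eps>0$.
\end{prop}
\begin{proof}
Let $P:=(1+\eps)P_c$ and $\kappa:=2\eps/(s\min\{u(\theta_0),v(\theta_0)\})$, and choose $J\geq5$ with $4/J<\delta$. Define the linear function
\[A(z):=s^{-1}\left(z_1+z_2-Pg\cdot z\right).\]
By \eqref{linear}, for small $\eps$ its two slopes lie in $(0,1)$, and $A(z)\geq(1-\kappa/2)M_z$ for $z\geq0$. We reduce the weights of the diagonals that start in $\cT$, setting
\[\omega'_z:=\omega_z\left(1-\tfrac\kappa2\mathbf{1}\{z-e_3\in\cT\}\right),\]
and write $W'(\gamma)$ for the sum of $\omega'$ over the diagonal steps of $\gamma$.

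We start by bounding $W'$. Let $\gamma$ be a directed path from $x$ to $y$, and put $D(\gamma):=B(y)-B(x)-W(\gamma)$. This quantity is non-negative and additive under concatenation. If $N(\gamma)$ is the number of diagonal steps of $\gamma$ that start outside $\cT$, then
\begin{equation}\label{greedy}
D(\gamma)\geq\kappa\left(N(\gamma)-k_1\right).
\end{equation}
Indeed, let $z$ be the starting point of the first such step. If $z_2+k_1>y_2$, then fewer than $k_1$ diagonal steps remain, and we stop. Otherwise, as $z\notin\cT$, there is a $j$ for which the part of $\gamma$ from $z$ to its arrival in row $z_2+k_j$ contributes more than $\kappa k_j$ to $D(\gamma)$. That part has at most $k_j$ diagonal steps. Repeating the argument on the rest of the path proves \eqref{greedy}. For $\kappa\leq1$, we deduce that
\[W'(\gamma)=\left(1-\tfrac\kappa2\right)W(\gamma)+\tfrac\kappa2N(\gamma)\leq\left(1-\tfrac\kappa2\right)\left(B(y)-B(x)\right)+k_1.\]
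Now keep $\eps$ fixed, and let $n\to\infty$. Hoeffding's inequality, applied along row $0$ and along each column, shows that $|B(z)-M_z|\leq n^{2/3}$ throughout $\Lambda_n$ with probability tending to one. On this event, for large $n$,
\begin{equation}\label{Wprime}
W'(\gamma)\leq A(y)-A(x)+3n^{2/3}
\end{equation}
for every directed path $\gamma$ in $\Lambda_n$, where $x$ and $y$ are its endpoints.

We next construct a trial pressure. For $y\in\Lambda_n$, let $F(y)$ be the maximum of $A(x)+W'(\gamma)$ over $x\in\Lambda_n$ and directed paths $\gamma$ from $x$ to $y$, including the trivial path. Then $F=A$ on the axes, and elsewhere
\[F(y)=\max\left\{A(y),\,F(y-e_1),\,F(y-e_2),\,F(y-e_3)+\omega'_y\right\}.\]
The horizontal and vertical increments of $F$ are clearly non-negative. They are also at most $1$. For the horizontal ones, this follows by induction on the row: both $F(y-e_2)$ and $F(y-e_3)+\omega_y'$ are at most $F(y-e_3)+1\leq F(y-e_1)+1$, and $A(y)\leq A(y-e_1)+1\leq F(y-e_1)+1$. The vertical case is symmetric.

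Put $\phi(z):=z_1+z_2-sF(z)$. Its horizontal and vertical increments lie in $[0,1]$, and so its difference across a falling diagonal lies in $[-1,1]$. By \eqref{assump}, none of these edges contributes to the energy. Across a rising diagonal,
\[0\leq\phi(z)-\phi(z-e_3)\leq2-s\omega_z'.\]
This can exceed $\tau_z^+$ only if $z-e_3\in\cT$, and then by at most $s\kappa/2$.

It remains to correct the boundary values. Replace $F$ by $\min\{F,A+\mathrm{dist}(\cdot,\partial\Lambda_n)\}$. Since $F\geq A$, the resulting $\phi$ equals $Pg\cdot z$ on the boundary, and its increments are bounded by a constant. When \eqref{Wprime} holds, the replacement has no effect at distance greater than $3n^{2/3}$ from the boundary. Taking expectations and applying Proposition \ref{sparse}, we conclude that
\[\Phi(P)\leq C\kappa^{1+\alpha}\,\PP(0\in\cT)\leq C\eps^{2+\alpha-4/J}.\qedhere\]
\end{proof}

\subsection{Lower bound on the energy}

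\begin{prop}\label{lower}
For each $\delta>0$, it holds that $\Phi((1+\eps)P_c)\geq\eps^{2+\alpha+\delta}$ for all small $\eps>0$.
\end{prop}
\begin{proof}
Fix a small $b>0$. Let $k$ be the least integer with $k^{-2/3+3b}\leq\eps$, and put $h:=k^{2/3+b}$. Define $\theta^\pm$ by $\rho(\theta^\pm)=\rho_0\pm2h/k$, and realise $B^{\theta^+}$ and $B^{\theta^-}$ with the same $\omega$. We call $z_1-\rho_0z_2$ the \emph{offset} of $z$. Let $n$ be a large multiple of $k$, let $K:=\lceil\rho_0\rceil+2$, and set $\Lambda:=\{0,\dots,Kn\}\times\{0,\dots,n\}$.

For each integer $l\in[1,n/(13h)]$, we build a directed path $\gamma_l$ from the top down, $k$ rows at a time. Start in row $n$, at a vertex whose offset is within $1$ of $13hl$. If the current vertex $y$ has offset at least $13hl$, select $\theta=\theta^+$, and otherwise select $\theta=\theta^-$. If $y$ is $(\theta,k)$-regular, follow its $B^\theta$-geodesic until it reaches row $y_2-k$. If not, descend to that row by a nearest-neighbour directed path that stays within horizontal distance $h$ of $y+\R(\rho(\theta),1)$.

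Each stage changes the offset by between $h$ and $3h$, in the direction of $13hl$. Hence the offset is within $3h$ of $13hl$ at the end of each stage, and within $6h$ of it throughout. The paths $\gamma_l$ are therefore disjoint and contained in $\Lambda$. Each has at most $(K+1)n$ edges, and has both endpoints on the boundary.

The displacement $z\geq0$ of any stage has $z_2=k$ and $|z_1-\rho_0k|\leq3h$. By \eqref{Mprime},
\[|M_z(\theta^\pm)-M_z|\leq Ch^2/k=Ck^{1/3+2b}.\]
A stage that starts at a regular vertex thus has weight at least $M_z-Ck^{1/3+2b}$, and any stage has weight at least $M_z-Ck$. A given stage has at most $6h+1$ possible starting points, and so, by Corollary \ref{regular}, the probability that its starting point is not regular is negligible.

Let $\phi$ be a minimiser on $\Lambda$ for $P=(1+\eps)P_c$, and let $x$ and $y$ be the lower and upper endpoints of $\gamma_l$. By \eqref{cost} and \eqref{linear},
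\begin{align*}
\sum_{\{z,z'\}\in\gamma_l}\left(|\phi(z')-\phi(z)|-\tau_{zz'}\right)_+&\geq Pg\cdot(y-x)-|y-x|_1+sW(\gamma_l)\\
&\geq\eps P_cg_2n+s\left(W(\gamma_l)-M_{y-x}\right).
\end{align*}
The expectation of the right-hand side is at least $\eps P_cg_2n-Cnk^{-2/3+2b}$, which exceeds $c\eps n$ for small $\eps$. By Jensen's inequality, the expected energy on $\gamma_l$ is at least $cn\eps^{1+\alpha}$. Summing over $l$ and using subadditivity, we find that
\[K\,\E\,\cE(\Lambda_n,P)\geq\E\,\cE(\Lambda,P)\geq cn^2\eps^{1+\alpha}/h.\]
Finally, $h\leq2\eps^{-(2+3b)/(2-9b)}$, and $b$ can be taken arbitrarily small.
\end{proof}

\subsection{The flow rate}

Combining the two propositions gives our main result.

\begin{thm}\label{main}
Assume \eqref{assump}. Let $\alpha>0$, and let $g$ be a unit vector with $g_1\geq g_2\geq0$.\\
(a) Suppose that $g_2>(a-1)g_1$, and define $P_c$ by \eqref{Pc}. For every $\delta>0$, there exists $\eps_0>0$ such that, if $0<P-P_c\leq\eps_0$, then almost surely
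\[(P-P_c)^{1+\alpha+\delta}\leq\liminf_{n\to\infty}Q_n(P)\leq\limsup_{n\to\infty}Q_n(P)\leq(P-P_c)^{1+\alpha-\delta}.\]
(b) Suppose that $g_2\leq(a-1)g_1$, and set $P_c:=1/g_1$. There exist $c,C\in(0,\infty)$ such that, if $P>P_c$, then almost surely
\[c(P-P_c)^{\alpha}\leq\liminf_{n\to\infty}Q_n(P)\leq\limsup_{n\to\infty}Q_n(P)\leq C(P-P_c)^{\alpha}.\]
In both cases, if $0\leq P\leq P_c$, then $Q_n(P)\to0$ almost surely.
\end{thm}
\begin{proof}
In case (a), Propositions \ref{upper} and \ref{lower} show that $\Phi(P)=(P-P_c)^{2+\alpha+o(1)}$. In case (b), the function $\phi(z)=P_cg\cdot z$ exceeds no threshold. Using $Pg\cdot z$ as a trial function thus gives $\Phi(P)\leq C(P-P_c)^{1+\alpha}$. Jensen's inequality along each row gives a lower bound of the same order.

In either case, convexity implies that $\Phi$ vanishes on $[0,P_c]$. For $P>P_c$, it follows from \eqref{subgrad} and \eqref{Phi} that, almost surely,
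\[\frac{\Phi(P)}{P-P_c}\leq\liminf_{n\to\infty}Q_n(P)\leq\limsup_{n\to\infty}Q_n(P)\leq\frac{\Phi(2P-P_c)}{P-P_c}.\]
This proves (a) and (b). There is no flux when $P=0$. For $0<P\leq P_c$, \eqref{subgrad} shows that $Q_n(P)\geq0$, and that $\limsup_nQ_n(P)\leq\Phi(P')/(P'-P_c)$ for each $P'>P_c$. We conclude by letting $P'\downarrow P_c$.
\end{proof}

\begin{rem}
The same estimates quantify the formation of channels. Take $\alpha=1$ in case (a). The participation ratio
\[\frac{\left(\sum|q_{xy}|\right)^2}{n^2\sum q_{xy}^2}\]
measures the proportion of edges over which the flow is spread. We have $\sum q_{xy}^2=2\cE(\Lambda_n,P)$. Moreover, since all thresholds are at least $1$, conservation of flux gives
\[n^2Q_n(P)/\sqrt2\leq\sum|q_{xy}|\leq\sum q_{xy}\left(\phi(y)-\phi(x)\right)=Pn^2Q_n(P).\]
Hence, on letting $n\to\infty$ and then $P\downarrow P_c$, the participation ratio is $(P-P_c)^{1+o(1)}$.
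\end{rem}

\section{Open problems and conjectures}\label{sec6}

\begin{enumerate}
\item We conjecture that the flow rate in Theorem \ref{main}(a) is asymptotic to a constant multiple of $(P-P_c)^{1+\alpha}$. An upper bound of this order would need a version of Proposition \ref{sparse} in which the number of scales grows as $\kappa\to0$, with no loss in the exponent.
\item Does \eqref{result} hold on the square lattice with i.i.d.\ thresholds having a continuous law? Even if the fluctuation exponents of first passage percolation were known, our argument would need a substitute for the independent increments that are perturbed in Proposition \ref{sparse}.
\item Theorem \ref{main} exhibits a jump in the exponent at the direction $g_2=(a-1)g_1$. It would be interesting to describe the crossover when $g$ approaches this direction and $P\downarrow P_c$ simultaneously.
\item In dimension $d$, if geodesics have wandering exponent $\xi$ and their costs have fluctuation exponent $\chi$, then the heuristic of the introduction suggests the exponent $\alpha+(d-1)\xi/(1-\chi)$. Can this relation be proved, assuming that $\xi$ and $\chi$ exist in a suitably strong sense?
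\end{enumerate}

\appendix

\section{Standard results}\label{app}

\begin{description}
\item[Hoeffding's maximal inequality \cite{Hoe}] If $S_j$ are the centred partial sums of independent $[0,1]$-valued variables, then, for $t>0$, both $\PP(\max_{j\leq n}S_j\geq t)$ and $\PP(\min_{j\leq n}S_j\leq-t)$ are at most $e^{-2t^2/n}$.
\item[Binomial tails] If $N$ is binomial with mean $\mu$, then $\PP(N\leq2\mu/3)\leq e^{-\mu/18}$, and $\PP(N\geq t)\leq e^{-t/6}$ for $t\geq2\mu$.
\item[The van den Berg--Kesten inequality \cite{BK}] Let $\mathcal{A}$ be an increasing event that depends on finitely many independent Bernoulli variables. The probability that there are $m$ disjoint sets of variables equal to $1$, each of which alone guarantees $\mathcal{A}$, is at most $\PP(\mathcal{A})^m$.
\item[The subadditive ergodic theorem \cite{AK}] Let $\cE(\Lambda)$ be a translation-covariant function of an i.i.d.\ field, indexed by lattice rectangles. Suppose that it is subadditive under partitions into rectangles, and that $0\leq\cE(\Lambda)\leq C\,\mathrm{area}(\Lambda)$. Then $n^{-2}\cE(\Lambda_n)$ converges almost surely and in $L^1$ to a constant.
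\end{description}

\end{document}
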